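\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hZ}{\widehat{Z}}
\DeclareMathOperator{\Hom}{Hom}
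\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title[Isotrivial VMRT-structures]{Isotrivial VMRT-structures and positivity of the normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu and Hwang proved that an isotrivial family of varieties of minimal rational tangents is locally flat when its fiber $Z$ belongs to one of three classes of complete intersections. We replace the complete intersection hypothesis by the nefness of the twisted normal bundle $N_Z(-2)$. For such $Z$, all $Z$-isotrivial structures are locally flat if and only if $Z$ is tangentially nondegenerate. Only curves in $\BP^3$ and surfaces in $\BP^4$ need an extra assumption. In particular, local flatness always holds when $N_Z(-3)$ is nef and, space curves aside, when $N_Z(-2)$ is ample. In the last statement, ample cannot be weakened to nef.
\end{abstract}

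\maketitle

\section{Introduction}

All varieties are defined over $\C$. Let $X$ be a uniruled projective manifold. A family of minimal rational curves on $X$ is an irreducible component $\sK$ of the space of rational curves whose members through a general point $x$ form a nonempty projective variety $\sK_x$. Their tangent directions at $x$ sweep out the variety of minimal rational tangents $\sC_x \subset \BP T_x(X)$, and the closure $\sC \subset \BP T(X)$ of the union of these is the VMRT-structure of $\sK$. Its local geometry can reveal group actions on $X$. For instance, a Fano manifold of Picard number 1 with smooth irreducible $\sC_x$ is an equivariant compactification of a vector group once $\sC$ is locally flat in the sense below (see \cite[Theorem 1.2]{FH}).

Throughout, $Z \subset \BP V$ is a smooth irreducible projective variety of positive dimension and codimension, not contained in a hyperplane. Its normal bundle is $N_Z$.

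\begin{definition}
A VMRT-structure is {\em $Z$-isotrivial} if $\sC_x \subset \BP T_x(X)$ is projectively equivalent to $Z \subset \BP V$ for general $x$. It is {\em locally flat} if, in suitable holomorphic coordinates on some open subset of $X$, the variety $\sC_x$ does not depend on $x$.
\end{definition}

We study the following form of \cite[Question 1.4]{FH}.

\begin{question}\label{q}
For which $Z \subset \BP V$ is every $Z$-isotrivial VMRT-structure locally flat?
\end{question}

The closest earlier results are these.

\begin{example}\label{e.hyp}
Quadrics have this property by Mok \cite{M08}. Hwang proved it for hypersurfaces of dimension $\geq 2$, in \cite{Hw10} for degree $\geq 4$ and in \cite{Hw13} for degree 3.
\end{example}

\begin{example}[{\cite[Theorem 1.7]{FH}}]\label{e.FH}
Fu and Hwang proved it for three classes of complete intersections: curves, with five multi-degrees excluded; those covered by lines, with three multi-degrees excluded; and those lying on a smooth hypersurface of degree $d \geq 3$ whose other equations have degree $\geq d+2$.
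\end{example}

Example \ref{e.FH}, whose consequences for Fano manifolds are pursued in \cite{Li}, rests on computing a space $\Xi_Z$ of possible torsion tensors from the equations of $Z$. The later criterion of Hwang and Li \cite{HL}, worked out for flag varieties by Liu \cite{Liu}, also requires knowledge of $\Xi_Z$. Frelik and Kry\'nski \cite{FK} treat generic models for cone structures coming from differential equations.

We answer Question \ref{q} for a class of varieties defined by a numerical condition, with no reference to their equations. Recall that $Z$ is {\em tangentially nondegenerate} if its tangent lines span $\BP(\wedge^2 V)$.

\begin{theorem}\label{t.Main}
Suppose that $N_Z(-2)$ is nef. If $Z$ is a curve in $\BP^3$ or a surface in $\BP^4$ and is not a complete intersection, suppose also that $H^0(Z,T_Z(1))=0$. Then the following are equivalent.
\begin{itemize}
\item[(a)] Every $Z$-isotrivial VMRT-structure on a uniruled projective manifold is locally flat.
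\item[(b)] $Z$ is tangentially nondegenerate.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c.Main}
Every $Z$-isotrivial VMRT-structure is locally flat in each of the following cases:
\begin{itemize}
\item[(i)] $N_Z(-2)$ is ample and $Z$ is not a curve in $\BP^3$;
\item[(ii)] $N_Z(-3)$ is nef;
\item[(iii)] $N_Z(-2)$ is nef and $\dim Z \geq \max\{3, {\rm codim}\, Z\}$;
\item[(iv)] $Z$ is a complete intersection.
\end{itemize}
\end{corollary}

Thus Theorem \ref{t.Main} contains Example \ref{e.FH}, but complete intersections are a very special case of it. Suppose that $Z$ is the transversal preimage of a smooth locally closed subvariety $Y \subset \BP^m$ under a map given by forms of degree $k$. Then $N_Z(-k)$ is globally generated. So (ii) applies when $k\geq 3$, and $N_Z(-2)$ is nef when $k=2$. This covers the smooth degeneracy loci of general matrices of forms of degree $k$, including symmetric and skew-symmetric ones. Taking general endomorphisms of $\BP^m$, we see that every projective manifold has a finite cover to which (ii) applies. The theorem also covers transversal zero loci of sections of vector bundles $\mathcal E$ with $\mathcal E(-2)$ nef.

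The twist in (i) is optimal: in every $\BP^N$, $N \geq 3$, there are curves with $N_Z(-2)$ nef for which (a) fails (Example \ref{e.sharp}). We do not know whether the extra assumption on curves in $\BP^3$ and surfaces in $\BP^4$ can be dropped. It is vacuous when $\dim X \geq 6$.

The main step needs much less positivity. Say that $Z$ has {\em isolated tangency} if a general point $z \in Z$ is isolated in the tangency locus of every hyperplane tangent to $Z$ at $z$. This holds when $N_Z(-1)$ is ample, since a hyperplane tangent along a curve gives a nonzero section of $N_Z^\vee(1)$ on that curve.

\begin{theorem}\label{t.Main2}
Suppose that $Z$ has isolated tangency and that $H^0(Z,T_Z(1)) = H^0(Z,\Omega_Z(1))=0$. Then {\rm (a)} and {\rm (b)} are equivalent.
\end{theorem}

We do not compute $\Xi_Z$. Instead we continue an adapted frame along a whole minimal rational curve. Its poles produce hyperplanes tangent to $Z$ along subvarieties, so isolated tangency bounds their total order. Using the splitting type of $T(X)$ to transport information along the curve is an idea of Mok \cite{M08}, and the frame formalism is that of \cite{Hw10} and \cite{FH}. The implication (a)$\Rightarrow$(b) comes from a construction in Section \ref{s.example}.

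\section{Frames adapted to minimal rational curves}\label{s.frame}

We recall what we need from \cite{Hw10} and \cite[Section 2]{FH}, using frames in place of coframes.

\begin{notation}
Put $n=\dim V$, $p = \dim Z$ and $q = n-1-p$. Let $G_Z \subset {\rm PGL}(V)$ be the stabilizer of $Z$. Let $\hZ \subset V \setminus \{0\}$ be the cone over $Z$ and $\hT_u \subset V$ its tangent space at $u$. These spaces form a subbundle $\hT \subset V \otimes \sO_Z$ with quotient $N_Z(-1)$. For $\alpha \in V^\vee$ put $\sigma_\alpha(a,b) = \alpha(a)b-\alpha(b)a$. Each $\sigma \in \Hom(\wedge^2V,V)$ is uniquely a sum $\sigma^0+\sigma_\alpha$ with $\tr \sigma^0(a,\cdot)=0$ for all $a$. Here $(n-1)\alpha(a) = \tr \sigma(a,\cdot)$. As in \cite{FH}, set
$$\Xi'_Z = \{\sigma \in \Hom(\wedge^2V,V) : \sigma(u,\hT_u) \subset \C u \text{ for all } u \in \hZ\}.$$
For $\sigma \in \Xi'_Z$, the relation $\sigma(u,v)=\eta_\sigma(v)u$, $v\in\hT_u$, defines $\eta_\sigma \in H^0(Z,\Omega_Z(1))$. The map $\sigma \mapsto \eta_\sigma$ is injective if $Z$ is tangentially nondegenerate.
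\end{notation}

\begin{definition}
Let $\sC$ be a $Z$-isotrivial VMRT-structure and $M \subset X$ a small connected neighborhood of a general point. An {\em adapted frame} is a linear map $a \mapsto D_a$ from $V$ to vector fields on $M$ which gives, at each $x \in M$, an isomorphism $V \to T_x(X)$ carrying $Z$ to $\sC_x$. Its {\em structure function} $\sigma: M \to \Hom(\wedge^2V,V)$ is defined by $[D_a,D_b]=D_{\sigma(a,b)}$.
\end{definition}

Multiplying the frame by a function $h$ multiplies $\sigma^0$ by $h$. If $G_Z$ is finite, two adapted frames differ by a function and a constant linear automorphism of $\hZ$. Hence \cite[Theorem 3.4 and Proposition 4.5]{Hw10} give the following.

\begin{proposition}\label{p.flat}
If $\sigma^0=0$, then $\sC$ is locally flat. If $G_Z$ is finite and $\sC|_M$ is locally flat, then $\sigma^0=0$.
\end{proposition}

A section $s$ of $T_Z(1)$ is represented locally by a vector field on $\hZ$ whose components are homogeneous of degree 2, unique up to multiples of the Euler field. We write $\partial_s$ for differentiation of $V$-valued functions along it.

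\begin{definition}
A section $s \in H^0(Z,T_Z(1))$ is {\em admissible} if there is $\sigma \in \Hom(\wedge^2V,V)$ such that every local vector field $v$ on $\hZ$ satisfies
\begin{equation}\label{e.adm}
\partial_s v+\sigma(u,v) \in \hT_u .
\end{equation}
An adapted frame is {\em geodesic} if the members of $\sK$ are given on $M$ by the integral curves of the fields $D_u$, $u \in \hZ$.
\end{definition}

\begin{lemma}\label{l.geodesic}
If $Z$ has no nonzero admissible section, then every adapted frame is geodesic.
\end{lemma}

\begin{proof}
Use the frame to identify $\sC|_M$ with $M \times Z$. Let $\sP$ be the distribution whose value at $(x,[u])$ consists of the vectors projecting into $D_{\hT_u}$. By \cite[Proposition 6.1]{Hw10}, the tangent lifts of members of $\sK$ define a characteristic connection $\sF$. This means that $[\sF,\sP] \subset \sP$ and that $\sF$ is spanned by the image of a field $\Gamma = D_u+s$ on $M \times \hZ$, where $s=s_x \in H^0(Z,T_Z(1))$. For a local vector field $v$ on $\hZ$ we have $[v,\Gamma] = D_v+[v,s]$. The projection of $[\Gamma,[v,\Gamma]]$ to $T(M)$ is therefore $D_w$ with $w=\sigma(u,v)+\partial_s v-[v,s]$. Since $w$ and $[v,s]$ lie in $\hT_u$, each $s_x$ is admissible, hence zero.
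\end{proof}

\section{Outline of the proof of Theorem \ref{t.Main}}

The implication (b)$\Rightarrow$(a) has a global part and a projective part.

\begin{theorem}\label{t.global}
Suppose that $Z$ is tangentially nondegenerate and has isolated tangency, that $G_Z$ is finite, and that $H^0(Z,T_Z)=0$ if $p \geq 2$. Then for any geodesic frame of a $Z$-isotrivial VMRT-structure, $\sigma^0$ takes values in $\Xi'_Z$.
\end{theorem}

\begin{theorem}\label{t.nef}
Let $Z$ be as in Theorem \ref{t.Main}. Assume that $Z$ is neither a quadric nor a cubic hypersurface of dimension $\geq 2$, and is not a conic.
\begin{itemize}
\item[(I)] $Z$ has no nonzero admissible section. Moreover $G_Z$ is finite, and $H^0(Z,T_Z)=0$ if $p\geq 2$.
\item[(II)] If $Z$ is tangentially nondegenerate, then an adapted frame for which $\sigma^0$ takes values in $\Xi'_Z$ has $\sigma^0=0$.
\end{itemize}
\end{theorem}

Complete intersections are tangentially nondegenerate by \cite[Theorem 3.2 (III)]{FH}. So Example \ref{e.hyp} proves Theorem \ref{t.Main} for the hypersurfaces just excluded. In all other cases, (b)$\Rightarrow$(a) follows from Theorem \ref{t.nef} (I), Lemma \ref{l.geodesic}, Theorem \ref{t.global}, Theorem \ref{t.nef} (II) and Proposition \ref{p.flat}, in this order. The converse is Theorem \ref{t.example}. Theorem \ref{t.Main2} follows in the same way: $H^0(Z,T_Z(1))=0$ gives the conclusions of (I), while $H^0(Z,\Omega_Z(1))=0$ and (b) give $\Xi'_Z=0$.

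To deduce Corollary \ref{c.Main}, note that a nonzero $\beta \in \wedge^2V^\vee$ vanishing on the tangent lines gives a nonzero section $u \mapsto \beta(u,\cdot)$ of $N_Z^\vee(2)$. Hence (b) holds in cases (i) and (ii), where Proposition \ref{p.fields} supplies the extra assumption. In case (iii), (b) holds by Lemma \ref{l.Zak}, and in case (iv) by the result of \cite{FH} quoted above.

Theorems \ref{t.global} and \ref{t.nef} are proved in Sections \ref{s.global}--\ref{s.II}.

\section{Proof of Theorem \ref{t.global}}\label{s.global}

We use the following standard facts (see \cite[Section 1]{Hw01}). A general member of $\sK$ is an immersion $f:C \cong \BP^1 \to X$ with
$$f^*T(X) \cong \sO(2) \oplus \sO(1)^p \oplus \sO^q .$$
Let $\sN$ be its normal bundle and $\sN^+ \cong \sO(1)^p$ the positive part of $\sN$. The tangent space of $\sK$ at $C$ is $H^0(C,\sN)$. Let $B \subset \sK$ be a small ball around $C$, with universal family $\rho:\sU \to B$, evaluation $\mu:\sU \to X$ and tangent map $\tau:\sU \to \sC$. The map $\mu$ is a submersion, and its relative tangent bundle $T_\mu$ has fiber $H^0(C,\sN(-y))$ at $y \in C$. The map $\tau$ is an immersion on the fibers of $\mu$, and its differential identifies $T_\mu|_C$ with $\Hom(T_C,\sN^+) \cong \sO(-1)^p$.

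Since $G_Z$ is finite, the projective isomorphisms $\BP T_x(X) \to \BP V$ carrying $\sC_x$ to $Z$ form a finite \'etale cover of a Zariski open set $X_0 \subset X$. Put $\sU_0=\mu^{-1}(X_0)$ and $\Delta = \sU \setminus \sU_0$. We may assume that the geodesic frame $D$ is defined on $M \subset X_0$ and that $\rho$ has a section which $\mu$ maps into $M$. Near this section, $D^{-1}\circ \tau$ is constant on the fibers of $\rho$. It therefore extends to a submersion
$$\Phi:\sU \to Z$$
which is constant on these fibers.

\begin{lemma}\label{l.continue}
The projective class of $D^{-1}$ continues to a single-valued family of isomorphisms $[\omega_w]: \BP T_{\mu(w)}(X) \to \BP V$, $w \in \sU_0$, carrying $\sC_{\mu(w)}$ to $Z$ and $\tau(w)$ to $\Phi(w)$.
\end{lemma}

\begin{proof}
Pull the cover back to $\sU_0$ and take the connected component containing $D^{-1}$. By the identity theorem, $[\omega](\tau)=\Phi$ on all of it. Two local branches differ by some $g \in G_Z$, and then $g\circ\Phi=\Phi$ on an open set. As $\Phi$ is open, $g$ fixes $Z$ pointwise, so $g=1$.
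\end{proof}

Let $A: T_\mu \to \Phi^*T_Z$ be the restriction of $d\Phi$. It is an isomorphism on $\sU_0$. The map $\rho$ is proper with one-dimensional fibers, so a general fiber avoids any given analytic subset of codimension $\geq 2$. After moving $C$ and shrinking $B$, we may thus assume that $\Delta$ is a smooth hypersurface transversal to the fibers of $\rho$, and that the ideal of $i \times i$ minors of $A$ is invertible for each $i$. We may also assume that isolated tangency holds at every point of $\Phi(\sU)$. Put $z=\Phi(C)$.

Near a point $y \in C\cap\Delta$, these ideals are generated by powers of a local equation $\delta$ of $\Delta$. Row and column operations then give
\begin{equation}\label{e.Smith}
A={\rm diag}(\delta^{k_1},\ldots,\delta^{k_p})
\end{equation}
in suitable local frames on $\sU$. For $y \notin \Delta$ put $\delta=1$ and $k_i=0$. Set $k(y)=\sum_i k_i$. Since $A|_C$ is a map $\sO(-1)^p \to \sO^p$,
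\begin{equation}\label{e.total}
\sum_{y \in C} k(y)=p .
\end{equation}

Next we normalize $\omega$ near $y$. Write a neighborhood of $y$ as a product of an open set $M' \subset X$ and a ball with coordinates $\zeta$, so that $\mu$ is the first projection and $C = \{(f(t),0)\}$, with $y$ at $t=0$. We take $\delta$ to be a function on $M'$. The family $[\omega]$ does not depend on $\zeta$, because the cover is finite. As a single-valued branch of an algebraic function, it is meromorphic on $M'$. Represent it by a holomorphic matrix $\omega$ whose entries have no common factor. This matrix is invertible where $\delta \neq 0$. If $c$ and $u$ are nowhere zero holomorphic lifts of $\tau$ and $\Phi$, then $\omega(c)$ is $u$ times a unit times a power of $\delta$. Dividing $\omega$ by this power and rescaling $c$, we get
\begin{equation}\label{e.norm}
\omega(c)=u .
\end{equation}

Along $C$, the maps $[\omega]^{-1}$ send $Z$ to $\sC_x$ and $z$ to the tangent direction of $C$. On normal spaces they induce a meromorphic, generically invertible homomorphism
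$$\gamma: N_{Z,z} \otimes \sO_C \dashrightarrow \Hom(T_C,\sN/\sN^+) \cong \sO(-2)^q .$$
The key point is the following bound on its poles.

\begin{lemma}\label{l.key}
Suppose that $\gamma$ has a pole of order $j \geq 1$ at $y$. Let $r$ be the number of indices $i$ with $k_i=0$, and $b$ the number with $k_i \geq j$. Then $r \leq b$.
\end{lemma}

\begin{proof}
Restrict everything to the points $(f(t),\zeta)$. There $\delta$ is $t$ times a unit. By (\ref{e.norm}), $\gamma$ agrees up to a unit with the map $V/\hT_z \to \sN/\sN^+$ induced by $\omega(t)^{-1}$. So there is a holomorphic covector $\theta(t)$ along $C$, annihilating $\sO(2)\oplus\sO(1)^p$, such that
$$\theta(t)\circ\omega(t)^{-1}=t^{-j}\lambda(t),$$
where $\lambda(t) \in V^\vee$ is holomorphic, annihilates $\hT_z$, and $\lambda(0) \neq 0$. By (\ref{e.norm}),
\begin{equation}\label{e.order}
\lambda(t)\big(u(t,\zeta)\big)=t^j\,\theta(t)\big(c(t,\zeta)\big).
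\end{equation}
By (\ref{e.Smith}) there are holomorphic vector fields $\xi_i$ in the $\zeta$-directions and a holomorphic frame $u,e_1,\ldots,e_p$ of $\Phi^*\hT$ with $\xi_i u \equiv t^{k_i}e_i$ modulo $u$. Differentiating (\ref{e.order}) along $\xi_i$ shows that $t^j$ divides $t^{k_i}\lambda(t)(e_i)$. Hence, for all $\zeta$, the form $\lambda(0)$ annihilates $u(0,\zeta)$ and each $e_i(0,\zeta)$ with $k_i<j$.

The map $\zeta \mapsto \Phi(0,\zeta)$ has rank $r$, so it embeds some $r$-dimensional submanifold $S \ni 0$ into $Z$. On $S$, the remaining $b$ equations $\lambda(0)(e_i(0,\zeta))=0$ hold at $\zeta=0$ and define a germ of dimension $\geq r-b$. The hyperplane $\lambda(0)=0$ is tangent to $Z$ along the image of this germ. Isolated tangency at $z$ gives $r \leq b$.
\end{proof}

\begin{proposition}\label{p.dichotomy}
Either $A$ vanishes at a point of $C$, or $\gamma$ is a rational section of $\sO(-2)$ times a constant matrix.
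\end{proposition}

\begin{proof}
Suppose that $A$ vanishes nowhere on $C$, so that $r \geq 1$ at every point. At a pole of $\gamma$ of order $j$, Lemma \ref{l.key} gives
$$p \geq k(y) \geq (p-r)+(j-1)b \geq p+(j-2)r .$$
Thus $j \leq 2$, and $k(y)=p$ if $j=2$. If $j=1$, then $p-r=b \geq r$, so $k(y) \geq p/2$. By (\ref{e.total}), the polar divisor of $\gamma$ has degree at most 2. All entries of $\gamma$ are then sections of one line bundle of degree $\leq 0$, so they are proportional.
\end{proof}

We now translate this into a statement about $\sigma$. Let $o \in C$ be the point on the chosen section of $\rho$, put $x=\mu(o) \in M$, and fix $u \in \hZ$ over $z$. The members of $B$ with $\Phi=z$ are, near $x$, the integral curves of $D_u$. Let $J \subset H^0(C,\sN)$ be the tangent space of this subfamily. It maps isomorphically onto $\sN_o$, and near $o$ its elements are restrictions of vector fields which descend to the leaf space of $D_u$. So the operator $Y \mapsto [D_u,Y]$ induces on $\sN$, near $o$, the covariant derivative whose flat sections are the elements of $J$. Since $J$ maps onto the constant sections of $\sN/\sN^+=\sO^q$, this derivative preserves $\sN^+$ and is the trivial one on $\sO^q$. In particular $\sigma_x(u,\cdot)$ preserves $\hT_u$.

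In the second case of Proposition \ref{p.dichotomy}, the classes in $\sO^q$ of the fields $D_w$, $w \in V$, are constant sections multiplied by a common function. Hence $\sigma_x(u,\cdot)$ is a scalar $\chi(u)$ on $V/\hT_u$.

Suppose first that $p \geq 2$ and that $\sigma_x(u,\cdot)$ is a scalar $\chi(u)$ on $V/\hT_u$ for all $(x,u) \in M \times \hZ$. For fixed $x$ and $w$, the vector $\sigma_x(u,w)-\chi(u)w \in \hT_u$ is homogeneous of degree 1 in $u$. It defines a section of $T_Z$, which is zero. So $\sigma_x(u,\cdot)$ is the scalar $\chi(u)$ on $V/\C u$. Its trace on $V$ is $(n-1)\chi(u)$, and therefore $\sigma^0_x \in \Xi'_Z$.

In the remaining cases we may assume that $A$ vanishes at a point of every member of $B$. For $p=1$ this follows from (\ref{e.total}). For $p \geq 2$ it follows from Proposition \ref{p.dichotomy}, after shrinking $B$ to avoid the proper analytic subset where $\sigma_x(u,\cdot)$ is scalar on $V/\hT_u$. Let $y \in C$ be the zero of $A$. By (\ref{e.total}), all $k_i$ equal 1 at $y$, and $A$ is invertible on $C \setminus \{y\}$. Let $\partial$ be a vector field on $C$ with a double zero at $y$. Write $D_u=F\partial$ along $C$ near $o$, and put $\chi=D_u(F)/F$.

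The vanishing of $A$ at $y$ says that $H^0(C,\sN(-y)) \subset J$. For $v \in \hT_u$, let $\bar v \in T_z(Z)$ be the corresponding tangent vector. The class of $D_v/F$ in $\sN^+$ is $(A^{-1}\bar v)(\partial)$. This is a global section vanishing at $y$, so it is flat. Consequently
\begin{equation}\label{e.scalar}
\sigma_x(u,v) \equiv \chi v \pmod{\C u} \quad \text{for } v \in \hT_u .
\end{equation}
This holds for an open set of pairs $(x,u)$. Hence
\begin{equation}\label{e.plane}
[D_u,D_v]\wedge D_u \wedge D_v=0 \quad \text{for all } u \in \hZ,\ v \in \hT_u .
\end{equation}
The identity is unchanged by rescaling the frame, so it holds for $\omega^{-1}$ at every point of the connected manifold $\sU_0$.

\begin{lemma}\label{l.invertible}
The map $\gamma$ is holomorphic and invertible on $C \setminus \{y\}$.
\end{lemma}

\begin{proof}
At $y' \neq y$, the map $(\mu,\Phi)$ is a local biholomorphism. So in (\ref{e.norm}) we may take the lift $u$ to depend only on $\Phi$. Then $D'_u:=\omega^{-1}(u)$ is holomorphic on $M'$ for $u$ in an open subset of $\hZ$. Such $u$ span $V$, so $D'_a=\omega^{-1}(a)$ is holomorphic for every $a \in V$.

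For $u$ in this open set and $v \in \hT_u \setminus \C u$, the fields $D'_u$ and $D'_v$ are pointwise independent, since $\tau$ is an immersion on the fibers of $\mu$. By (\ref{e.plane}), their bracket is a combination of them with holomorphic coefficients. The bivectors $u \wedge v$ span $\wedge^2V$ by tangential nondegeneracy. Thus every $[D'_a,D'_b]$ is a holomorphic combination of the fields $D'_w$. It follows that the determinant $h$ of $D'$ in local coordinates satisfies $D'_u(h)=gh$ with $g$ holomorphic. Take $u$ over $z$. Then $C$ is an integral curve of the nowhere zero field $D'_u$, and $h$ is not identically zero on $C$. So $h$ does not vanish at $y'$.
\end{proof}

By Lemma \ref{l.invertible}, the rational function $(\det\gamma)(\partial^{\otimes q})$ has no zero or pole on $C \setminus \{y\}$, so it is constant. If $w_1,\ldots,w_q$ give a basis of $V/\hT_u$, the determinant of the classes of the $D_{w_i}$ in $\sO^q$ is therefore a constant multiple of $F^q$. Hence $\sigma_x(u,\cdot)$ has trace $q\chi$ on $V/\hT_u$. Together with (\ref{e.scalar}), this gives $\tr\sigma_x(u,\cdot)=(n-1)\chi$ and $\sigma^0_x(u,\hT_u) \subset \C u$. The last condition extends analytically to all of $M \times \hZ$, which proves Theorem \ref{t.global}.

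\section{Proof of Theorem \ref{t.nef} (I)}\label{s.I}

Put $E=N_Z(-2)$, $e=c_1(E)$, $H=c_1(\sO_Z(1))$ and $d=\deg Z$. Adjunction gives
\begin{equation}\label{e.K}
K_Z=\det E \otimes \sO(q-p-1).
\end{equation}
We use three facts from \cite{La}. If $E$ is nef and $L$ is an ample line bundle, then $H^j(Z,\Sym^iE^\vee \otimes \det E^\vee \otimes L^\vee)=0$ for $j<p$ and $i\geq 0$ (Griffiths). If $L$ is a nef line bundle of numerical dimension $\nu$ on a projective manifold, then $H^j(L^\vee)=0$ for $j<\nu$ (Kawamata--Viehweg). If $E$ is nef, then $c_2(E)H^{p-2} \geq 0$.

\begin{proposition}\label{p.fields}
Suppose that $E$ is nef, $q \geq 2$ and $H^0(Z,T_Z(1)) \neq 0$. Then one of the following holds:
\begin{itemize}
\item[(1)] $Z$ is a curve in $\BP^4$ and $T_Z(1)$ is trivial;
\item[(2)] $Z$ is a curve in $\BP^3$ and $E(-1)$ is not nef;
\item[(3)] $Z$ is a surface in $\BP^4$ and $E$ is not ample;
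\item[(4)] $Z$ is a complete intersection of two quadrics.
\end{itemize}
\end{proposition}

\begin{proof}
Put $P=\det E^\vee \otimes \sO(3-q)$. By (\ref{e.K}),
$$T_Z(1)=\Omega_Z^{p-1}(p-1)\otimes P \subset \wedge^{p-1}\hT^\vee \otimes P.$$
The sequence $0 \to E^\vee(-1) \to V^\vee\otimes\sO_Z \to \hT^\vee \to 0$ gives a left resolution of $\wedge^{p-1}\hT^\vee \otimes P$ whose $i$-th term is
$$R_i=\wedge^{p-1-i}V^\vee \otimes \Sym^iE^\vee \otimes \det E^\vee \otimes \sO(3-q-i), \qquad 0 \leq i \leq p-1 .$$
Some $H^i(Z,R_i)$ is nonzero. By Griffiths vanishing, this requires $q+i \leq 3$.

Let $q=3$. Then every section of $\wedge^{p-1}\hT^\vee \otimes P$ lifts to $R_0$. In particular $P$ has a nonzero section, and it is trivial because $P^\vee$ is nef. For $p=1$ we get (1). For $p \geq 2$, a section of $T_Z(1)$ is the restriction to $\hZ$ of a constant $(p-1)$-form $\psi$ whose contraction $\iota\psi$ with the Euler field vanishes on $\hZ$. Since $d\iota\psi=(p-1)\psi$, the section is zero, a contradiction.

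Let $q=2$. If $p=1$, then $\deg P \geq 0$, which gives (2). Assume $p \geq 2$. Let $g$ be the sectional genus and put $a=eH^{p-1}/d=(2g-2)/d$. The self-intersection formula $c_2(N_Z)=dH^2$ and the Hodge index theorem give
\begin{equation}\label{e.c2}
c_2(E)=(d-4)H^2-2eH, \qquad e^2H^{p-2} \leq a^2d .
\end{equation}
Let $\xi$ be the nef tautological class on the bundle $\BP(E)$ of rank one quotients. The push-forwards of $\xi^3$ and $\xi^4$ are $e^2-c_2(E)$ and $e^3-2ec_2(E)$. We shall use that $Z$ is a complete intersection if its general curve section is one.

Suppose $\xi^3H^{p-2}>0$. Then $H^1(Z,E^\vee\otimes\det E^\vee)=H^2(\BP(E),-3\xi)=0$ by Kawamata--Viehweg. So $H^0(Z,P) \neq 0$ and $a \leq 1$. By (\ref{e.c2}),
$$4+2a \leq d<4+2a+a^2 \leq 7 .$$
As $ad$ is an even integer, the only solution is $d=6$, $g=4$. Then $Z$ is a complete intersection of multi-degree $[2,3]$, for which $H^0(Z,T_Z(1))=0$ by \cite[Theorem 3.2 (II)]{FH}.

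Hence $\xi^3H^{p-2}=0$, which gives (3) if $p=2$. If $p \geq 3$, restrict to a general three-dimensional linear section. There $\xi^3H=0$ forces $\xi^3e=0$, because $e$ and $mH-e$ are nef for large $m$. So $ec_2(E)=e^3$ and $0 \leq \xi^4=-e^3$, whence $ec_2(E)=0$. Writing $a'=e^2H/d$, we obtain from (\ref{e.c2})
$$a'=d-4-2a, \qquad (d-4)a=2a' \leq 2a^2 .$$
If $a>0$, these give $a' \leq 0$, then $d=4$, and then $a=0$. So $a=0$, $d=4$ and $g=1$, and (4) holds.
\end{proof}

A hypersurface of dimension $\geq 2$ and degree $\geq 4$ has $H^0(Z,T_Z(1))=0$ by \cite[Theorem 3.2 (II)]{FH}. To exclude admissible sections in Theorem \ref{t.nef}, it therefore suffices to prove the following.

\begin{lemma}
There is no nonzero admissible section in cases {\rm (1)} and {\rm (4)}, nor on a plane curve of degree $d \geq 3$.
\end{lemma}

\begin{proof}
In case (1), a nonzero $s$ identifies $\sO_Z(1)$ with $\Omega_Z$. If it is admissible, then $v \mapsto \partial_sv+\sigma(u,v)$ is a holomorphic connection on $\hT$. This is impossible, as $\deg \hT=-\deg N_Z(-1)<0$.

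For a plane curve, parametrize a neighborhood of a flex by $u=(1,t,h(t))$, where $h$ vanishes to order $k+2$ and $1 \leq k \leq d-2$. Write $s=a(t)u'$. Then (\ref{e.adm}) reads
$$-a\,h''=\det(u,u',\sigma(u,u')).$$
The right side is a quadratic form in $u \wedge u'$, and $u\wedge u'$ is constant modulo $t^{k+1}$. The left side vanishes at $t=0$. So both sides are divisible by $t^{k+1}$, and $a(0)=0$. The numbers $k$ add up to $3d(d-2)$, so $s$ has at least $3d$ zeros. Since $\deg T_Z(1)=d(4-d)<3d$, we get $s=0$.

In case (4), let $Z$ be defined by $Q_1=\sum u_i^2$ and $Q_2=\sum \lambda_iu_i^2$, with distinct $\lambda_i$, in a basis $e_1,\ldots,e_n$. Since $Z$ is projectively normal and $H^1(Z,\sO(1))=0$, the section $s$ is represented by a quadratic map $V \to V$. The group of sign changes of the coordinates acts linearly on the solutions $(s,\sigma)$ of (\ref{e.adm}), so we may assume that $(s,\sigma)$ is an eigenvector. Up to renumbering, its character is that of $u_1$ or that of $u_1u_2u_3$.

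In the first case $s=he_1+u_1\sum_{i>1}a_iu_ie_i$ for a quadric $h$. Tangency to $Q_2-\lambda_1Q_1$ shows that $\sum_{i>1}(\lambda_i-\lambda_1)a_iu_i^2$ vanishes on $Z$, so all $a_i$ have the same value $a$. Then $s-au_1u$ is a multiple of $e_1$ tangent to $\hZ$, hence zero on $\hZ$. So $s$ represents the zero section.

In the second case put $b(u,v)=\partial_vs+\sigma(u,v)=\sum b_{ijk}u_jv_ke_i$, the sum running over the permutations $(i,j,k)$ of $(1,2,3)$. By (\ref{e.adm}), $b(u,\hT_u) \subset \hT_u$. So for $Q=\sum q_iu_i^2$ in the pencil, the covector
$$Q(u,b(u,\cdot))=\sum_{k=1}^3 c_k\,u_iu_j\,du_k, \qquad c_k=q_ib_{ijk}+q_jb_{jik},$$
is conormal to $\hZ$. It has no $du_4$ term, so it equals $h(u)\sum(\lambda_k-\lambda_4)u_k\,du_k$. Thus $c_ku_1u_2u_3=(\lambda_k-\lambda_4)hu_k^2$ for $k \leq 3$. As $u_1/u_2$ is not constant on $Z$, we get $h=0$ and $c_k=0$. Taking $Q=Q_1$ and $Q=Q_2$ gives $b=0$, so $2s=b(u,u)=0$.
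\end{proof}

If $p \geq 2$, we have seen that $H^0(Z,T_Z(1))=0$ or that $Z$ is an intersection of two quadrics. In both cases $H^0(Z,T_Z)=0$ (for the second, see the proof of \cite[Lemma 7.3]{FH}), so $G_Z$ is finite. If $p=1$, then $Z$ is not a conic and has positive genus by (\ref{e.K}), so $G_Z$ is again finite. This proves (I).

\section{Proof of Theorem \ref{t.nef} (II)}\label{s.II}

In this section $E=N_Z(-2)$ is nef, and $Z$ is tangentially nondegenerate and not a conic.

\begin{lemma}
If $p \geq 2$, then $\Xi'_Z=0$.
\end{lemma}

\begin{proof}
Let $\phi \in \Xi'_Z$ and $u_0 \in \hZ$. The space $\C u_0+\phi(u_0,V)$ has dimension at most $q+1<n$, so it is annihilated by some nonzero $\lambda \in V^\vee$. The hyperplane section $Y=Z \cap \{\lambda=0\}$ is connected. It is also reduced, because the ampleness of $N_Z(-1)$ makes its singular locus finite. The rule $u \mapsto \lambda(\phi(u,\cdot))$ defines a section of $E^\vee|_Y$ vanishing at $[u_0]$. As $E$ is nef, a section of $E^\vee$ on an irreducible curve is zero once it vanishes at one point. So our section vanishes on $Y$. Dividing by $\lambda$, we find $\theta \in V^\vee$ with
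$$\lambda(\phi(u,w))=\lambda(u)\theta(w) \quad \text{for } u \in \hZ,\ w \in V.$$
Putting $w=u$ gives $\theta=0$. Taking $w \in \hT_u$ then gives $\eta_\phi=0$, so $\phi=0$.
\end{proof}

It remains to treat curves. Let $u(t)$ be a local lift of $Z$ to $\hZ$.

\begin{lemma}\label{l.curve}
Let $p=1$ and $0 \neq \phi \in \Xi'_Z$. Then $n \geq 4$ and $\Xi'_Z=\C\phi$. For every $u \in \hZ$, the endomorphism of $V/\C u$ induced by $\phi(u,\cdot)$ has kernel $\hT_u/\C u$, and this line lies in its image.
\end{lemma}

\begin{proof}
Let $\sQ=(V\otimes\sO_Z)/\sO_Z(-1)$, a bundle of rank $q+1$ and degree $d$. The maps $\phi(u,\cdot):V/\hT_u \to V/\C u$ define a homomorphism $\varepsilon:E \to \sQ$. Let $\sI \subset \sQ$ be the saturation of its image. Then $\deg \sI \geq 0$, and $\sQ/\sI$ has rank $\kappa \geq 1$. Differentiating $\phi(u,u')=\eta u$ gives
\begin{equation}\label{e.second}
\phi(u,u'')=\eta u'+\eta'u .
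\end{equation}
Since $\eta \not\equiv 0$, the subbundle $\sI$ contains $\hT/\sO_Z(-1)$. So $\sQ/\sI$ is a quotient of $E(1)$, and
$$\kappa d \leq \deg \sQ/\sI=d-\deg\sI \leq d .$$
Hence $\kappa=1$ and $\deg \sI=0$. As $\deg E \geq 0$, the map $\varepsilon:E \to \sI$ is an isomorphism. This proves the last assertion. It also shows that $\deg E=0$, which for $n=3$ happens only for the conic. Finally, by (\ref{e.second}), $\eta$ has the same divisor of zeros as the class of $u''$ in $V/\hT_u$. This divisor does not depend on $\phi$, so $\dim \Xi'_Z=1$.
\end{proof}

Suppose now that $\sigma^0$ takes values in $\Xi'_Z$ and is not identically zero. After shrinking $M$ and rescaling the frame, we have $\sigma=\phi+\sigma_\alpha$, with $\phi=\phi^0$ constant and $\alpha:M \to V^\vee$. The Jacobi identity for $D_a,D_b,D_c$ gives
$$\sum_{\rm cyclic}\big(\phi(\phi(a,b),c)+\alpha(a)\phi(b,c)\big) \in \C a+\C b+\C c .$$

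We claim that $\alpha$ is constant. Otherwise let $\lambda \neq 0$ be the difference of two of its values. For $b,c \in \ker\lambda$ we get $\phi(b,c) \in \C a+\C b+\C c$ for every $a \notin \ker\lambda$. Since $n \geq 4$, this means $\phi(b,c) \in \C b+\C c$. Choose $u \in \hZ \cap \ker\lambda$. Then $\phi(u,\cdot)$ acts as a scalar on the hyperplane $\ker\lambda/\C u$ of $V/\C u$. This hyperplane has dimension $\geq 2$, so the scalar is nonzero by Lemma \ref{l.curve}. Then $0$ is at most a simple eigenvalue on $V/\C u$, whereas the kernel is nonzero and lies in the image. This contradiction proves the claim.

Thus $\sigma$ is constant and is a Lie bracket on $V$. The form $(n-1)\alpha=\tr\circ\,{\rm ad}$ vanishes on commutators, so $0=\alpha(\sigma(u,u'))=\eta\,\alpha(u)$ along $Z$. Hence $\alpha=0$, and the bracket is $\phi$. Near a general point, choose the parameter $t$ so that $\eta=1$. Then
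$$[u,u']=u, \qquad [u,u'']=u', \qquad [u',u'']+[u,u''']=u''.$$
The Jacobi identity gives $[u,[u',u'']]=u'$, so $[u,[u,u''']]=0$. By Lemma \ref{l.curve} and $[u,u']=u$, the centralizer of $u$ is $\C u$. Thus $[u,u'''] \in \C u$, and the same lemma gives $u''' \in \C u+\C u'$. So $Z$ is a plane curve, contradicting $n \geq 4$. This proves (II).

\section{Negative examples to Question \ref{q}}\label{s.example}

We first recall a bound of Hwang and Mok \cite[Section 1.3]{HM99}.

\begin{lemma}\label{l.Zak}
If $Z$ is tangentially degenerate, then $2p+2 \leq n$.
\end{lemma}

\begin{proof}
Let $\beta \neq 0$ be a 2-form vanishing on the tangent lines, with kernel $K$ of dimension $k$. Differentiating $\beta(u,du)=0$ shows that each $\hT_u$ is isotropic. So if $p_1$ is the dimension of the image of $Z$ in $\BP(V/K)$, then $2p_1+2 \leq n-k$. For general $u$, the space $\BP(\hT_u+K)$ has dimension $p_1+k$ and is tangent to $Z$ along a fiber of dimension $p-p_1$. By Zak's theorem on tangencies (see \cite{La}), a proper linear subspace of dimension $m$ is tangent to $Z$ along a set of dimension at most $m-p$. Hence $2p \leq 2p_1+k \leq n-2$.
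\end{proof}

Hwang \cite{Hw21, Hw24} used lines in Heisenberg and metabelian groups to realize isotropic varieties as linearly degenerate varieties of minimal rational tangents. The curves below are the images of such lines in the quotient of a Heisenberg group by a non-central one-parameter subgroup. In this quotient their tangent directions span the whole tangent space at a general point.

\begin{theorem}\label{t.example}
If $Z$ is tangentially degenerate and $G_Z$ is finite, then some rational projective manifold has a $Z$-isotrivial VMRT-structure which is not locally flat.
\end{theorem}

\begin{proof}
Let $\beta$ be as above. A general secant line of $Z$ is not $\beta$-isotropic, since $\hZ$ spans $V$. So the tangent lines and the isotropic secant lines sweep out a subset of $\BP V$ of dimension at most $2p \leq n-2$. Choose $e \in V$ with $[e]$ outside this subset and $e\notin K$. Write $V=V' \oplus \C e$ and $a=a'+\ell(a)e$. For $x \in V'$ and $a \in V$ put
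$$m(a)=\beta(a,e), \qquad b(x,a)=\beta(x,a')+2\ell(a)m(x).$$
On the affine space $V' \oplus \C$, with coordinates $(x,y)$, consider the vector fields $D_a=(a',b(x,a))$. We have $D_e=2m(x)\partial_y$ and $[D_a,D_c]=2\beta(a,c)\partial_y$. So $D$ is a frame where $m(x) \neq 0$, with structure function $\sigma=\beta\otimes e/m(x)$. Its image is a line, while the image of a nonzero $\sigma_\alpha$ is a hyperplane. Hence $\sigma^0$ vanishes nowhere. By Proposition \ref{p.flat}, it suffices to compactify $V' \oplus \C$ so that the integral curves
\begin{equation}\label{e.curves}
t \mapsto \big(x+tu',\ y+t\,b(x,u)+t^2\ell(u)m(u)\big), \qquad u \in \hZ,
\end{equation}
of the fields $D_u$ form a family of minimal rational curves. Here $u'$ is the component of $u$ in $V'$, and it is nonzero.

Let $W$ be the weighted projective space with coordinates $[x_0:x:y]$ of weights $1,1,2$, blown up at its vertex. It is smooth, and it contains the total space of $\sO(2)$ over $\BP^{n-1}$. The closures of the curves (\ref{e.curves}) are sections of $\sO(2)$ over lines, so they have anticanonical degree $n+2$. Each meets the divisor $x_0=0$ once and transversally, at the point
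$$\iota([u])=[0:u':\ell(u)m(u)].$$
The map $\iota:Z \to W$ is an immersion, since $[e]$ lies on no tangent line. If two distinct points $[u_1],[u_2]$ had the same image, we could assume $u_1'=u_2'$. Then $\ell(u_1) \neq \ell(u_2)$ and $m(u_1)=0$, so $[e]$ would lie on an isotropic secant. Hence $\iota$ is an embedding.

For $v \in \hT_u$, the relation $\beta(v,u)=0$ gives $b(v',u)=\ell(v)m(u)+\ell(u)m(v)$. So the hyperplane
$$\Pi_u=\{(\dot x_0,\dot x,\dot y) : \dot y=b(\dot x,u)\}$$
contains the tangent space of the weighted cone over $\iota(Z)$. These hyperplanes are compatible with the weighted scaling. They define a subbundle $\Pi$ of corank 1 in the normal bundle of $\iota(Z)$. In the parameter $1/t$, the curve (\ref{e.curves}) reaches $\iota([u])$ with velocity $(1,x,b(x,u))$, which lies in $\Pi_u$.

Blow up $\iota(Z)$, and then blow up the smooth subvariety $\BP\Pi$ of the exceptional divisor. Call the result $X$. The two centers have codimension $n-p$ and $2$. On the $\BP^1$-bundle over $(V'\oplus\C) \times Z$ formed by our curves, the ideal of each center pulls back to the ideal of the section at infinity. Indeed, this section maps into the center, and the center lies in a divisor which pulls back to the reduced section. So the whole family lifts to $X$, and its members have anticanonical degree
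$$(n+2)-(n-p-1)-1=p+2 .$$

A general member is free, so it lies in a component $\sK$ of the space of rational curves of dimension $n+p-1$. Our curves also depend on $n+p-1$ parameters, so they are dense in $\sK$. For a general point $w \in X$, those through $w$ are then dense in $\sK_w$. They are parametrized by the projective variety $Z$, so they make up all of $\sK_w$. Thus $\sK$ is a family of minimal rational curves, its VMRT-structure is $Z$-isotrivial, and $D$ is an adapted frame.
\end{proof}

\begin{example}\label{e.sharp}
By \cite[Theorem G]{Br}, every compact Riemann surface embeds in $\BP^3$ as a Legendrian curve, that is, with all tangent lines isotropic for a symplectic form. Let $Z_0$ be such a curve of positive genus. The contact form gives an exact sequence
$$0 \to K_{Z_0} \to N_{Z_0}(-2) \to \sO_{Z_0} \to 0,$$
so $N_{Z_0}(-2)$ is nef. For $N \geq 3$, cut the cone over $Z_0$ in $\BP^N$ by $N-3$ general hypersurfaces of degrees $d_i \geq 2$. The result is a smooth connected curve $Z$ of positive genus which misses the vertex. Its normal bundle is an extension of the pullback of $N_{Z_0}$ by $\bigoplus\sO(d_i)$, so $N_Z(-2)$ is nef. In particular $Z$ lies in no hyperplane. The pullback of the symplectic form vanishes on the tangent lines of $Z$. By Theorem \ref{t.example}, there is a $Z$-isotrivial VMRT-structure which is not locally flat. So ampleness cannot be replaced by nefness in Corollary \ref{c.Main} (i).
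\end{example}

\end{document}
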